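\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\hd}{\dim_{\mathcal H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\spn}{\operatorname{span}}

\title[Beyond the Sobolev threshold]{Configuration sets with nonempty interior beyond the Sobolev threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Greenleaf, Iosevich and Taylor says that, for $\Phi:\R^d\times\R^d\to\R^k$, the set $\Phi(E\times F)$ has nonempty interior if $\hd E+\hd F>d+k+2\beta_\Phi$. Here $\beta_\Phi$ is the number of derivatives lost by the associated Radon transforms. We delete the term $2\beta_\Phi$ for a class of configurations with $k=d-1$, throughout which it is positive. The class contains all two-sided folds with $d=3$ and, in every dimension, the configurations determined by nondegenerate curves. The new threshold $2d-1$ is sharp for each member of the class. For one-sided folds we show that the loss can be real.
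\end{abstract}

\maketitle

\section{Introduction}

The distance set of a compact $E\subset\R^d$ contains an interval once $\hd E>(d+1)/2$. This theorem of Mattila and Sj\"olin \cite{MS} strengthens Falconer's \cite{Fal}, and is a counterpart for null sets of Steinhaus' theorem on difference sets. Greenleaf, Iosevich and Taylor \cite{GIT} extended it to general two-point configurations, with a threshold that rises as an associated Fourier integral operator degenerates. Our aim is to find the exact threshold in a setting where degeneracy cannot be avoided.

Let $X,Y\subset\R^d$ be connected open sets, and let $\Phi:X\times Y\to\R^k$ be smooth with
\begin{equation}\label{rank}
\operatorname{rank}D_x\Phi=\operatorname{rank}D_y\Phi=k.
\end{equation}
Put $Z_t=\Phi^{-1}(t)$ and $\Delta_\Phi(E,F)=\Phi(E\times F)$. Suppose that the generalized Radon transforms $\mathcal R_t$, whose kernels are smooth densities on $Z_t$, gain $\alpha_\Phi=(d-k)/2-\beta_\Phi$ derivatives on $L^2$-Sobolev spaces. By \cite[Thm.~1.6]{GIT}, $\Delta_\Phi(E,F)$ has nonempty interior when
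\begin{equation}\label{old}
\hd E+\hd F>2d-2\alpha_\Phi=d+k+2\beta_\Phi.
\end{equation}
The later microlocal \cite{GIT24} and pinned \cite{GPPP} versions are governed by the same Sobolev exponent.

For scalar $\Phi$ one can often localize away from the degeneracies. We consider the other extreme, $k=d-1\ge2$. Then $\mathcal R_t$ averages over curves, and there are degenerate covectors over every point of $Z_t$. Choose, locally, smooth vectors $v(x,y)$ and $\tilde v(x,y)$ spanning $\ker D_x\Phi$ and $\ker D_y\Phi$, and let
\[
A=\tilde v\cdot\partial_y,\qquad B=v\cdot\partial_x.
\]
Our hypotheses do not depend on these choices.
\begin{itemize}
\item[(H1)] The vectors $v,Av,\dots,A^{d-1}v$ are linearly independent.
\item[(H2)] For $j\le d$, the Lie brackets of $A,B$ of length at most $j$ span a space of dimension $j+1$.
\item[(H3)] The vectors $\partial_{y_i}v$ either (a) lie in $\spn(v,Av,A^2v)$, or (b) span $\R^d$ together with $v$.
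\end{itemize}
We also require (H1) and (H3) with $(x,v,A)$ and $(y,\tilde v,B)$ exchanged, the same alternative in (H3) holding throughout.

\begin{theorem}\label{main}
Let $d\ge3$ and $k=d-1$. Suppose that $\Phi$ is smooth and satisfies \eqref{rank} and \textup{(H1)--(H3)} off the zero set of a nonzero real analytic function. If $E\subset X$ and $F\subset Y$ are compact and
\[
\hd E+\hd F>d+k=2d-1,
\]
then $\Delta_\Phi(E,F)$ has nonempty interior. For every such $\Phi$, the conclusion fails for some compact $E,F$ with $\hd E+\hd F=2d-1$.
\end{theorem}

All these $\Phi$ have $\alpha_\Phi\le1/d$ (Sec.~\ref{details}), so the threshold in \eqref{old} is at least $2d-2/d$. When $d=3$, (H1) implies (H2) and (H3a), and says exactly that the canonical relations have at worst two-sided folds. Thus the Melrose--Taylor loss $\beta_\Phi=1/6$ \cite{MT} does not affect the threshold.

\begin{corollary}\label{fold}
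Let $d=3$ and $k=2$, and suppose that both projections from the canonical relation of each $\mathcal R_t$ have at worst Whitney folds. Then the threshold $16/3$ in \eqref{old} can be replaced by $5$, and by no smaller number.
\end{corollary}

For translates of a nondegenerate curve, the $L^p$-Sobolev estimates of \cite{PS,BGHS,KLO} can be inserted in the argument of \cite{GIT}, but they reach $2d-1$ only when one set has dimension $d$. The restricted projection theorem of Gan, Guo and Wang \cite{GGW} and Xie's circular Furstenberg estimate \cite{Xie} use closely related geometry to prove statements about dimension.

Instead of proving that the configuration measure is continuous, we bound it from below after deleting some pairs $(x,y)$. Deleting heavy boxes is an idea from work on Falconer's problem, notably \cite{GIOW}. Comparing incidence counts at successive scales follows \cite{GSW,CPZ}, and the use of Carnot--Carath\'eodory balls on $Z_t$ follows \cite{TW}. The new ingredient is the stopping procedure in Prop.~\ref{prune}, which controls densities without mixing different kinds of degenerate frequencies.

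\section{Examples}

The hypotheses are verified for these examples in Sec.~\ref{details}.

\medskip
\noindent\textbf{Heisenberg circles:} For $x=(x',x_3)$ and $y=(y',y_3)$ in $\R^2\times\R$, let
\[
\Phi(x,y)=\big(|x'-y'|,\ x_3-y_3+\tfrac12(x_1y_2-x_2y_1)\big).
\]
The threshold in \cite{GIT} is $16/3$.

\begin{corollary}\label{heis}
For this $\Phi$, $\Delta_\Phi(E,F)$ has nonempty interior if $\hd E+\hd F>5$.
\end{corollary}

\noindent\textbf{Configurations determined by a curve:} Let $\gamma(\tau)=(\tau,g(\tau))$ be a smooth curve in $\R^d$ with $\det(\gamma',\dots,\gamma^{(d)})\ne0$. Writing $x=(x_1,x')$, let $\Phi(x,y)=x'-y'-g(x_1-y_1)$. The threshold in \cite{GIT} for the moment curve is $2d-2/d$.

\begin{corollary}\label{curve}
For this $\Phi$, $\Delta_\Phi(E,F)$ has nonempty interior if $\hd E+\hd F>2d-1$. For the moment curve this is sharp even when $E=F$.
\end{corollary}

\noindent\textbf{A singular ensemble of quadratic forms:} The threshold $d+k$ is obtained in \cite{GIT} for $k$ forms whose nontrivial linear combinations are all nonsingular. It can also hold for forms of rank two.

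\begin{corollary}\label{quad}
If $\Phi_j(x,y)=(x_j-y_j)^2-(x_d-y_d)^2$ for $1\le j<d$, then $\Delta_\Phi(E,F)$ has nonempty interior when $\hd E+\hd F>2d-1$.
\end{corollary}

\section{Background}\label{back}

Throughout, $K$ is a large power of $2$, and $a\lessapprox b$ means $a\le C_\delta K^\delta b$ for every $\delta>0$. We identify nonnegative functions with measures. If $T$ is a positive operator with $T1,T^*1\lesssim1$, the Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{jensen}
\int(T^*|h|)^2w^\kappa\lesssim\int|h|^2(Tw)^\kappa\qquad(w\ge0,\ 0\le\kappa\le1).
\end{equation}

\subsection{Decoupling}
We use the theorem of Bourgain, Demeter and Guth \cite{BDG} in the box formulation of \cite{GLYZ}, for the affine moment curve $\tau_0\mapsto(\tau-\tau_0)^n$.

\begin{theorem}\label{bdg}
Identify $\R^n$ with the monic polynomials of degree $n$, and divide $[0,1]$ into $K$ equal intervals $I$. If $\hat h_I$ is supported in $\{P:\sup_I|P|\lesssim|I|^n\}$, then $\|\sum h_I\|_q^2\lessapprox\sum\|h_I\|_q^2$ for $2\le q\le n(n+1)$.
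\end{theorem}

We need a weighted consequence, of the kind that Carbery, Iliopoulou and Wang \cite{CIW} derived from refined decoupling. Its proof uses the iteration of Pramanik and Seeger \cite{PS}. Identify $p\in\R^d$ with $P(\tau)=\sum_{j=0}^{d-1}p_j\tau^j$. Fix $1\le n<d$ and $N>d$, and put
\[
\|P\|_I=\max\Big(\sup_{[0,1]}|P|,\ |I|^{-n}\sup_I|P|\Big).
\]
Let $\omega_I(s)$ be the probability density proportional to $(1+\|s\|_I^*)^{-N}$, where $\|\cdot\|_I^*$ is the dual norm.

\begin{lemma}\label{weighted}
Let $\kappa=1-1/n$. For dyadic $I\subset[0,1]$ of length $1/K$, let $\hat h_I$ be supported where $\|P\|_I\lesssim1$ and $\inf_{[0,1]}|P^{(n)}|\gtrsim1$. Then, for $w\ge0$,
\[
\int\Big|\sum_Ih_I\Big|^2w^\kappa\lessapprox\sum_I\int|h_I|^2(w*\omega_I)^\kappa.
\]
\end{lemma}

\begin{proof}
Let $q=2n$, so that $2/q+\kappa=1$. Let $L\sim K^{1/m}$ be dyadic, with $m$ large. At a cost $L^{O_N(1)}$, we may assume that all the intervals lie in one dyadic $I_0$ of length $L^{-d}$, and that $P^{(n)}=c+O(L^{-d})$ on $I_0$ for all $P$ in the Fourier supports, where $|c|\sim1$. The second reduction uses a partition of unity in $P^{(n)}(\tau_0)$ for a fixed $\tau_0\in I_0$.

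For larger dyadic $I\subset I_0$, define $h_I$ by summation. By Taylor's formula, $\|P\|_I\lesssim\|P\|_{I'}$ if $I'\subset I$, so $\|P\|_I\lesssim1$ on the support of $\hat h_I$. We pass from length $L^{-d}$ to length $1/K$ in $O(m)$ steps of ratio at most $L$. Let $\Omega_I$ be defined like $\omega_I$, but dilated by $L^d$, and with a decay exponent that exceeds $qN+d$ and drops by $d+1$ at each step. Then $\Omega_I*\Omega_{I'}\lesssim\Omega_{I'}$ for consecutive $I'\subset I$.

On $[0,1]$ we have $|I|^{-n}P(\inf I+|I|\tau)=c\tau^n/n!+Q(\tau)+O(L^{-d})$, where $Q$ is the Taylor polynomial of degree $n-1$. The affine map $P\mapsto\tau^n+n!Q/c$ therefore sends the support of $\hat h_{I'}$ into a box as in Thm.~\ref{bdg}. This persists if the support is enlarged by $\{\|P\|_I\le L^{-d}\}$. So we may multiply by translates of a bump with that Fourier support and decouple on slices. Minkowski's inequality then gives
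\[
(|h_I|^q*\Omega_I)^{2/q}\lessapprox\sum_{I'\subset I}(|h_{I'}|^q*\Omega_I)^{2/q}.
\]
Put $\mathcal N_I=\int(|h_I|^q*\Omega_I)^{2/q}(w*\Omega_I)^\kappa$. By H\"older's inequality, $\int a^{2/q}b^\kappa$ does not decrease when $a$ and $b$ are convolved with the same probability density. Hence $\int|h_{I_0}|^2w^\kappa\le\mathcal N_{I_0}$ and $\mathcal N_I\lessapprox\sum\mathcal N_{I'}$.

When $|I|=1/K$ we have $|h_I|^2\lesssim|h_I|^2*\omega_I$. With \eqref{jensen}, this gives $\mathcal N_I\lesssim L^{O_N(1)}\int|h_I|^2(w*\omega_I)^\kappa$. Since $m$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Adapted metrics and operators}\label{calculus}
Fix a small $\ep>0$, then $\eta\ll\ep$ with $1/\eta\in\mathbb N$, and then a large $N$. Put
\[
R=K^{1/\eta},\qquad\Lambda=K^{100d}.
\]
Exponents denoted by $C$ depend only on $d$, so $K^C\le R^{\ep/2d}$. Implicit constants are independent of $R$ and of the parameter $t$ below. Errors $O(R^{C-cN})$, with $c>0$ independent of $N$, are called \emph{negligible} and are omitted. This is harmless because our test functions are $O(R^C)$ in $L^\infty$ and our measures have mass $O(R^C)$.

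Let $v(x,t,\theta)$, $\theta\in[0,1]$, be a smooth family of vector fields near a closed ball in $\R^d$. Assume that the fields $V_j=\partial_\theta^jv/j!$, $0\le j<d$, form a frame, and that
\begin{equation}\label{flag}
[V_i,V_j]\in\spn(V_l:l\le i+j+1).
\end{equation}
Set $e=2$ if $\partial_tv\in\spn(V_0,V_1,V_2)$, and $e=d$ otherwise.

Let $\J$ be the tree of dyadic intervals $J=[\theta_J,\theta_J+|J|)\subset[0,1)$ of lengths $K^{-l}$, $2d\le l\le1/\eta$. A child of $J$ is denoted by $J'$, and $\E$ denotes an average over intervals of one generation. Given $t$, let $t_J$ be the centre of the dyadic cube of side $(|J|K^{-d})^e$ containing it. Define
\[
V_j^J=|J|^jV_j(\cdot,t_J,\theta_J),\qquad p_j^J=\langle\xi,V_j^J(x)\rangle,\qquad P^J(\tau)=\sum_jp_j^J\tau^j.
\]
The $t$-derivatives of this frame have coefficients $O(|J|^{-e})$ in the frame itself. So replacing $t_J$ by $t$ or $t_{J'}$ changes it by a relative error $O(K^{-2d})$. Since $|J|\le K^{-2d}$, Taylor's formula gives
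\begin{equation}\label{taylor}
P^{J'}(\tau)=P^J\Big(\frac{\theta_{J'}-\theta_J}{|J|}+\frac\tau K\Big)+O(K^{-2d}|p^J|),\qquad0\le\tau\le1.
\end{equation}

Let $d_J$ be the Riemannian distance that makes $(V_j^J)$ orthonormal. Then $|x-x'|\lesssim d_J\lesssim d_{J'}\lesssim K^{d-1}d_J$. By \eqref{flag}, the frames $(|J|V_j^J)$ have uniformly smooth structure functions. In the charts $s\mapsto\exp(|J|\,s\cdot V^J)x$, $|s|\le c$, these frames and the normalized Lebesgue measure are therefore uniformly smooth and nondegenerate \cite{NSW,St}. Put
\[
u_J=\Lambda/|J|,\qquad U_J=R^{4d}|J|^d,
\]
and for $u\ge u_J/K$ define the averages
\[
\M_{J,u}f(x)=u^d|J|^{-d(d-1)/2}\int(1+u\,d_J(x,x'))^{-N}f(x')\,dx'.
\]
For $u\le u'$, the product of $\M_{J,u}$ and $\M_{J,u'}$ in either order is $\lesssim\M_{J,u}$, and $\M_{J,u'}\le(u'/u)^d\M_{J,u}$. Restricting an integration to a $d_{J'}$-ball of radius $K^{-d}/u$ shows that
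\begin{equation}\label{crude}
\M_{J,u''}+\M_{J',u}\lesssim K^C\M_{J',u}\M_{J,u'}\qquad(u\le u'\le u''\le K^du).
\end{equation}

For $b(p)=\int\hat b(s)e^{is\cdot p}ds$ in $C_c^\infty(\R^d)$, let
\[
b(D_J/u)f(x)=\int\hat b(s)\,\zeta\Big(\frac{s}{u|J|}\Big)f\big(\exp(u^{-1}s\cdot V^J)x\big)\,ds,
\]
where $\zeta\ge0$ is a cutoff to the chart, equal to $1$ near $0$. This operator and its adjoint are dominated by $\M_{J,u}$. In the charts it is a semiclassical pseudodifferential operator, with parameter $(u|J|)^{-1}\le K/\Lambda$ and principal symbol $b(p^J/u)$. It is microlocally $0$ or $1$ on open sets where $b$ is. As $u$ varies, these operators form a bounded family of order zero.

Passing from $J$ to $J'$ distorts symbols by at most $K^{2d}\ll\Lambda^{1/2}$. So the usual calculus \cite[Chs.~4, 9]{Zw} applies to operators of both kinds together. In particular, products of operators with separated microsupports are negligible.

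For $1\le n<d$, say that $h$ has \emph{type $(n,u)$ on $J$} if $h=b(D_J/u)h$ up to a negligible error, with $b\in C_c^\infty(\{p_n\ne0\})$. The symbol $b$ always comes from a finite list independent of $R$. We record three consequences of the calculus and the charts.
\begin{itemize}
\item[(P1)] If $h$ has type $(n,u)$, so does $b_1(D_J/u')^*h$ for any $b_1\in C_c^\infty$, and this function is $O(\M_{J,u}|h|)$ uniformly in $u'$. For $u'<u$, integrate by parts, using that $b=0$ near the origin.
\item[(P2)] If $h$ has type $(n,u)$ and $|(V^J)^\alpha\chi|\lesssim_\alpha(u/K)^{|\alpha|}$, then $\chi h$ has type $(n,u)$.
\item[(P3)] On a $d_J$-ball of radius $K^{10d}/u$, the frames $V^J$ and $V^{J'}$ are constant in the chart up to relative errors $O(K^{-10d})$. There $d_J$ and $d_{J'}$ are comparable to norms, and the averages $\M$ to convolutions.
\end{itemize}

\section{Proof of Theorem \ref{main}}

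We prove the positive assertion here and sharpness in Sec.~\ref{details}. The first two subsections concern a single measure, in the setting of Sec.~\ref{calculus}. Frequency parameters $u$ are dyadic.

\subsection{One step in the tree}

\begin{lemma}\label{step}
For each child $J'$ of $J$, let $h_{J'}$ have type $(n,u)$ on $J'$, where $u_{J'}\le u\le U_{J'}$. Given $f\ge0$, put $\kappa=1-1/n$ and
\[
w=\M_{J,K^nu}f,\qquad w_{J'}=\M_{J',u}w,\qquad\Sigma=\E_{J'\subset J}\int|h_{J'}|^2w_{J'}^\kappa.
\]
Then $\E_{J'\subset J}h_{J'}=h^0+\sum_{i\ge1}h^i$, with $O(\log K)$ terms. On $J$, $h^0$ has type $(n,K^nu)$, and $h^i$ has type $(n_i,u_i)$ with $n_i>n$ and $K^nu\le u_i\le K^{d-1}u$. Moreover,
\[
\int|h^0|^2w^\kappa\lessapprox K^{-1}\Sigma,\qquad\int|h^i|^2(\M_{J,u_i}f)^\kappa\lesssim K^C\Sigma.
\]
\end{lemma}

\begin{proof}
Let $P=P^J/(K^nu)$, and let $I\subset[0,1]$ correspond to $J'\subset J$. By \eqref{taylor}, on the microsupport of $h_{J'}$ we have $\sup_I|P|\lesssim K^{-n}$ and $|P^{(n)}(\inf I)|\sim1$. With $p_*=\max_{j>n}|p_j|$, it follows that $|p|\lesssim1+p_*\lesssim K^{d-1-n}$.

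Where $p_*$ is below a small constant, $P$ satisfies the conditions of Lemma~\ref{weighted}. Elsewhere $|p_j|\sim|p|\gtrsim1$ for some $j>n$. A partition of unity in $p$, independent of $J$ and $J'$, gives the decomposition. Since $|h^i|\lesssim\E\,\M_{J,u_i}|h_{J'}|$, the second estimate follows from \eqref{jensen} and \eqref{crude}.

Write $h^0=\E k_{J'}$, where $k_{J'}=b_0(D_J/K^nu)h_{J'}$. Take a partition of unity $\sum\pi_Q^2=1$ adapted to $d_J$-balls $Q$ of radius $K^{2d}/u$. In the chart, rescaled by $K^nu$, the functions $\pi_Qk_{J'}$ have Fourier supports as in Lemma~\ref{weighted}, up to negligible errors. Apply that lemma with weight $w1_Q$ and decay exponent $4N$.

By (P3), the unit ball of $\|\cdot\|_I^*$ is comparable to the sum of a $d_J$-ball of radius $1/(K^nu)$ and a $d_{J'}$-ball of radius $1/u$. So $\omega_I$ is dominated by the convolution of the two corresponding weights with exponent $2N$, and $(w1_Q)*\omega_I\lesssim w_{J'}$ on $Q$. Summing over $Q$,
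\[
\int|h^0|^2w^\kappa\lessapprox K^{-2}\sum_{J'}\int|k_{J'}|^2w_{J'}^\kappa.
\]
Finally, $\M_{J,K^nu}w_{J'}\lesssim w_{J'}$ by (P3), so \eqref{jensen} lets us replace $k_{J'}$ by $h_{J'}$.
\end{proof}

\subsection{Removing heavy balls}
Let $0<\sigma<1$. Let $\mu\ge0$ be supported well inside the ball of Sec.~\ref{calculus}, with $\|\mu\|_1\le1$ and $\mu(B(x,s))\lesssim s^{d-\sigma}$ for Euclidean balls. The density we shall allow on $d_J$-balls of radius $1/u$ is
\[
a_J(u)=(R/|J|)^\ep u^\sigma.
\]

\begin{proposition}\label{prune}
For large $R$ there are sets $\B_J$, $J\in\J$, depending on $t$ only through $t_J$, with the following properties.

\textup{(i)} $\E_{|J|=r}\,\mu(\B_J)\lesssim K^CR^{-\ep/d}r^{1-\sigma}\|\mu\|_1$.

\textup{(ii)} Suppose that $0\le\mu_{J'}\le\mu_J\le\mu$, that $\mu_J=0$ on $\B_J$, and that $\E_{|J'|=r}\|\mu_J-\mu_{J'}\|_1\lesssim Kr^{1-\sigma}$. Then for $u_J\le u\le U_J$, $n\ge1$ and $b\in C_c^\infty(\{p_n\ne0\})$,
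\[
\M_{J,u}\mu_J\lesssim a_J(u),\qquad\E_{|J|=r}\|b(D_J/u)\mu_J\|_2^2\lesssim K^Cr^{1-\sigma}a_J(u).
\]
\end{proposition}

Cutting out heavy balls directly would create frequencies of every type, and the losses $K^C$ in Lemma~\ref{step} would accumulate. We therefore construct majorants $f_J$ which, near a heavy ball, are smoothed rather than cut.

\begin{proof}
\emph{Step 1: construction.} Choose even $\psi,\varphi\in C_c^\infty$ with $\psi=1$ near $0$, $\hat\varphi>0$ and $\hat\varphi\ge2|\hat\psi|$. To obtain $\hat\varphi$, convolve a nonnegative band-limited Schwartz function with a rapidly decreasing majorant of the local suprema of $|\hat\psi|$. Put
\[
S_{J,u}=\psi(D_J/u),\qquad M_{J,u}=\varphi(D_J/u),\qquad\A_J=\mathrm{Id}+\sum_{u_J/K\le u\le U_J}M_{J,u}.
\]
The sum has $O(\log R)$ terms, and $\M_{J,u}\lesssim\A_J$ for $u_J\le u\le U_J$.

In the first generation set $f_J=\mu$ and $\B_J=\emptyset$. Given $f_J$ and a child $J'$, put
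\[
g=\A_{J'}\A_Jf_J.
\]
In this step and the next we drop the subscript $J'$ from $S,M,\M,a$, and distances refer to $d_{J'}$. Let $\lambda_i=K^iu_{J'}$ for $0\le i\le m$, where $\lambda_m=U_{J'}$. Note that $m\lesssim1$. For $i<m$ let
\[
O_i=\bigcup_{\lambda_i\le u\le\lambda_{i+1}}\{M_ug>a(u)\}.
\]
Choose $0\le\chi_i\le1$, equal to $0$ within distance $K^2/\lambda_i$ of $O_i$ and to $1$ beyond a constant multiple of that distance, with $|(V^{J'})^\alpha\chi_i|\lesssim(\lambda_i/K^2)^{|\alpha|}$. Define
\[
T_i=\chi_i(\mathrm{Id}-S_{\lambda_i})+M_{\lambda_i},\qquad T=\chi_0T_1\cdots T_{m-1},\qquad f_{J'}=Tg.
\]
These operators are positive, because
\begin{equation}\label{pos}
\chi_i+\tfrac12M_{\lambda_i}\le T_i\le\chi_i+\tfrac32M_{\lambda_i}.
\end{equation}
Let $\B_{J'}$ be the set where some $\chi_i\ne1$, minus the sets $\B_I$ of the ancestors $I$ of $J'$. Since $f_{J'}\ge f_J\prod\chi_i$, we have $f_J\ge\mu$ outside $\bigcup_{I\supseteq J}\B_I$.

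\emph{Step 2: densities.} We claim that
\begin{equation}\label{dens}
\M_{J,u}f_J\lesssim a_J(u)\qquad(J\in\J,\ u_J\le u\le U_J).
\end{equation}
In the first generation, the Frostman condition gives the stronger bound
\begin{equation}\label{root}
\M_{J,u}\mu\lesssim K^Cu^\sigma\le K^CR^{-\ep}a_J(u).
\end{equation}
For a child, \eqref{pos} gives
\[
f_{J'}\lesssim\sum_{i=1}^{m-1}\chi_0\cdots\chi_{i-1}\M_{\lambda_i}g+\chi_0\cdots\chi_{m-1}g.
\]
By construction, if $\lambda_l\le u\le\lambda_{l+1}$, then $\M_ug\lesssim a(u)$ within distance $K/\lambda_l$ of the support of $\chi_l$. Fix such $u$ and $l$. The terms with $i\le l$ are pointwise $\lesssim a(\lambda_i)\le a(u)$. Each other term contains the factor $\chi_l$, and its image under $\M_u$ is $\lesssim\M_ug$. So its mean on any ball of radius $1/u$ is $\lesssim a(u)$. This proves \eqref{dens}.

\emph{Step 3: oscillation.} Let $h=(h_J)_{|J|=r}$, where $h_J$ has type $(n,u)$ on $J$ and $u_J\le u\le U_J$. With $\kappa=1-1/n$, put
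\[
\|h\|_{n,u}^2=a_J(u)^{1/n}\,\E\int|h_J|^2(\M_{J,u}f_J)^\kappa.
\]
We claim that
\begin{equation}\label{osc}
\Big|\E\int h_Jf_J\Big|^2\lesssim K^CR^{-\ep/d}r^{1-\sigma}\|\mu\|_1\,\|h\|_{n,u}^2.
\end{equation}
For any $f\ge0$, the bound $|h_J|\lesssim\M_{J,u}|h_J|$ and Cauchy--Schwarz give
\begin{equation}\label{cs}
\Big|\int h_Jf\Big|^2\lesssim\|f\|_1\,\|\M_{J,u}f\|_\infty^{1/n}\int|h_J|^2(\M_{J,u}f)^\kappa.
\end{equation}
With \eqref{root}, this proves \eqref{osc} in the first generation.

For a family $(h_{J'})$ in a later generation, put $\tilde h_{J'}=\A_{J'}^*T^*h_{J'}$. The main point is that $\tilde h_{J'}$ still has type $(n,u)$. Indeed, let $k$ have that type. If $\lambda_i\le Ku$, then $\chi_ik$ and $T_i^*k$ have it too, by (P1) and (P2). If $\lambda_i>Ku$, each derivative of $\chi_ik$ costs $O(\lambda_i/K)$. Then $(\mathrm{Id}-S_{J',\lambda_i}^*)(\chi_ik)$ is negligible, so $T_i^*k=M_{J',\lambda_i}^*k$ and (P1) applies.

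Let $w_{J'}=\M_{J',u}\M_{J,K^nu}f_J$. Then $w_{J'}\lesssim g$, so $Tw_{J'}\lesssim f_{J'}$. By (P1) and three uses of \eqref{jensen},
\begin{equation}\label{transfer}
\int|\tilde h_{J'}|^2w_{J'}^\kappa\lessapprox\int|h_{J'}|^2(Tw_{J'})^\kappa\lesssim\int|h_{J'}|^2(\M_{J',u}f_{J'})^\kappa.
\end{equation}
Applying Lemma~\ref{step} to the $\tilde h_{J'}$, with $f=f_J$, gives
\[
\E\int h_{J'}f_{J'}=\sum_{i\ge0}\E\int(\A_J^*h_J^i)f_J.
\]
By (P1), $\A_J^*$ preserves types and increases our norms by a factor $\lessapprox1$. We also have
\begin{equation}\label{gain}
\|h^0\|_{n,K^nu}^2\lessapprox K^{\sigma-1}\|h\|_{n,u}^2,\qquad\|h^i\|_{n_i,u_i}^2\lesssim K^C\|h\|_{n,u}^2\quad(i\ge1).
\end{equation}
The first bound uses $a_J(K^nu)^{1/n}\le K^\sigma a_{J'}(u)^{1/n}$. For the second, \eqref{dens} lets us lower the exponent of $\M_{J,u_i}f_J/a_J(u_i)$ from $1-1/n_i$ to $\kappa$.

Now iterate back to the first generation. There are at most $1/\eta$ steps. Along each branch of the expansion the index $n$ increases fewer than $d$ times, at a cost $K^C$ each time, and every other step gains $K^{\sigma-1}$. This proves \eqref{osc}. By duality and \eqref{dens}, for $b$ as in (ii),
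\begin{equation}\label{energy}
\E_{|J|=r}\|b(D_J/u)f_J\|_2^2\lesssim K^CR^{-\ep/d}r^{1-\sigma}a_J(u)\|\mu\|_1.
\end{equation}

\emph{Step 4: proof of \textup{(i)}.} Fix $u_{J'}\le u\le U_{J'}$ and a large constant $C_1$. By \eqref{dens}, the contribution of $S_{J,C_1u}f_J$ to $M_{J',u}g$ is $\lesssim(\log R)^2a_J(u)$. This is less than $a_{J'}(u)/2$, since $a_{J'}=K^\ep a_J$.

On the microsupport of $M_{J',u}$, \eqref{taylor} gives $|p^J|\lesssim K^{d-1}u$ and $|p_0^J|\lesssim u+\max_{j\ge1}|p_j^J|$. Where also $|p^J|\gtrsim C_1u$, some $|p_j^J|$ with $j\ge1$ is comparable to $|p^J|$. So the rest of $f_J$ contributes $M_{J',u}\Xi$, where
\[
\Xi=\A_{J'}\A_J\sum_ib_i(D_J/u_i)f_J.
\]
There are $O(\log K)$ terms, with $u\le u_i\le K^{d-1}u$, and \eqref{energy} applies to each.

If $M_{J',u}g(x)>a_{J'}(u)$, it follows that $|\Xi|^2$ has mean $\gtrsim K^{-C}a_{J'}(u)^2$ on the $d_{J'}$-ball of radius $K/u$ about $x$. Choose a maximal disjoint family of such balls. Their $O(K^2)$-fold dilates, taken over all $u$, cover $\B_{J'}$. By \eqref{dens}, $f_J$ has mean $\lesssim K^Ca_J(u)$ on each dilate. Hence
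\[
\mu(\B_{J'})\le f_J(\B_{J'})\lesssim K^C\sum_ua_J(u)^{-1}\|\Xi\|_2^2,
\]
and (i) follows from \eqref{energy}.

\emph{Step 5: proof of \textup{(ii)}.} The first bound holds because $\mu_J\le f_J$. For the second, it suffices by duality to prove
\[
\Big|\E\int h_J\mu_J\Big|^2\lesssim K^Cr^{1-\sigma}\|h\|_{n,u}^2.
\]
We repeat Step 3 with $\tilde h_{J'}=\chi h_{J'}$, where $\chi=\prod_{\lambda_i\le Ku}\chi_i$. This function has type $(n,u)$ by (P2). In \eqref{pos}, use $T_i\ge\chi_i$ when $\lambda_i\le Ku$, and $M_{J',\lambda_i}w_{J'}\gtrsim w_{J'}$ otherwise. This gives $\chi w_{J'}\lesssim Tw_{J'}$, so \eqref{transfer} and \eqref{gain} still hold.

Since $\chi\mu_{J'}=\mu_{J'}$,
\[
\E\int h_{J'}\mu_{J'}=\E\int\tilde h_{J'}\mu_J-\E\int\tilde h_{J'}(\mu_J-\mu_{J'}).
\]
By \eqref{crude} and \eqref{dens}, $\M_{J',u}f_J\lesssim K^Cw_{J'}\lesssim K^Ca_{J'}(u)$. So \eqref{cs} and \eqref{transfer} bound the square of the last term by $K^C|J'|^{1-\sigma}\|h\|_{n,u}^2$. The first term is expanded as in Step 3. Each error term produced in the iteration is multiplied by the gains from the steps already taken, so all terms satisfy the required bound.
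\end{proof}

\subsection{Localization and light pairs}\label{local}
Choose $\sigma_1,\sigma_2>0$ with $\sigma_1+\sigma_2<1$, and Frostman measures $\mu$ on $E$ and $\nu$ on $F$ with exponents $d-\sigma_1$ and $d-\sigma_2$. Fix $\ep\le(1-\sigma_1-\sigma_2)/4$. Both exponents exceed $d-1$, so by Fubini's theorem the exceptional analytic set is $\mu\times\nu$-null. We may thus assume that $\mu$ and $\nu$ are probability measures on very small balls about $x_0$ and $y_0$, with $(x_0,y_0)$ outside that set.

We now mollify $\mu$ and $\nu$. This preserves the Frostman bounds, and no constant below depends on the mollification. Define $d\lambda_t$ on $Z_t$ by $dx\,dy=d\lambda_t\,dt$. It suffices to find $c>0$ and a cube of side $c$ on which
\begin{equation}\label{goal}
\int_{Z_t}\mu(x)\nu(y)\,d\lambda_t\ge c.
\end{equation}
Indeed, passing to a subsequence as the mollification is removed, we find that $\Phi_*(\mu\times\nu)$ dominates a multiple of Lebesgue measure on a cube.

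Choose a function $\theta(y)$ with $A\theta\ne0$ and $\theta(y_0)=1/2$, scaled so that $(x,t,\theta)$ are coordinates for $\theta\in[0,1]$. Normalize $A=\partial_\theta$. Then $B=V_0$ and $\mathrm{ad}_A^jB=j!V_j$. By (H1) and (H2), the brackets of length at most $j$ are spanned by $A,V_0,\dots,V_{j-1}$, which gives \eqref{flag}. So Sec.~\ref{calculus} applies, and $e=2$ in case (H3a). Everything has a counterpart with $x$ and $y$ exchanged, in coordinates $(y,t,\tilde\theta)$.

For fixed $x$ and dyadic $r$, an \emph{$r$-cell} is a set of $y$ given in the coordinates $(t,\theta)$ by $q\times J$, where $q$ is a dyadic cube of side $r^e$ and $J$ is a dyadic interval of length $r$. It is \emph{heavy} if its $\nu$-measure exceeds $r^{-\sigma_2-3\ep}|q||J|$.

\begin{lemma}\label{light}
The pairs $(x,y)$ for which the $r$-cell of $y$ is heavy have $\mu\times\nu$-measure $O(r^c)$, for some $c>0$.
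\end{lemma}

\begin{proof}
Suppose first that $e=2$, and take $R\sim1/r$. Choose coordinates on $X$ in which the integral curve of $B$ through $(x_0,y_0)$ is a line. For each nearby line $\ell$, with a short segment parametrized as $x_\ell(\tau)$, $0\le\tau\le1$, the curve $\tau\mapsto\tilde v(x_\ell(\tau),y)$ has Wronskian bounded away from zero, by (H1).

The measure $\mu$ is comparable to an average of its restrictions $\mu_\ell=\mu(x_\ell(\tau))\,d\tau$ to these lines. In polar coordinates, the average $\sigma_2$-energy of $\mu_\ell$ is bounded by the $(d-1+\sigma_2)$-energy of $\mu$, which is $O(1)$. After discarding total mass $O(1/K)$, we may therefore assume that $\mu_\ell(J)\le K|J|^{\sigma_2}$ for all intervals $J$.

Tile $Y$ by cubes $Q$ of side $r$ and centre $y_Q$. Apply Prop.~\ref{prune} to $\nu1_Q$ and the constant vector fields $\tilde v(x_\ell(\tau),y_Q)$. By (i), the pairs $(\tau,y)$ with $y\in Q\cap\B_J$ for some $J\ni\tau$ have mass $\lesssim K^CR^{-\ep/d}\nu(Q)$. Discard these also.

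For $x=x_\ell(\tau)$, a cell meeting $Q$ lies in a tube of length $O(r)$ and radius $O(r^2)$ with direction $\tilde v(x,y_Q)$. Cover the tube by $d_J$-balls of radius $1/u_J$, where $\tau\in J$ and $|J|=1/R$. By (ii), the remaining part of $\nu$ has mean $\lesssim K^Cr^{-\sigma_2-2\ep}$ on the cell. So the heavy cells carry remaining mass $\lesssim K^Cr^\ep$. This settles the case $e=2$.

Otherwise (H3b) holds, and we use an $L^2$ argument in the manner of Peres and Schlag \cite{PeS}. Take boundedly overlapping cubes $Q$ of side $\sim r$ such that each cell lies in one of them. Put
\[
\nu_Q(y')=(\nu1_Q)(y_Q+ry'),\qquad\Phi_Q(x,y')=r^{-1}\big(\Phi(x,y_Q+ry')-\Phi(x,y_Q)\big).
\]
Let $D_Q(x,t')$ be the density of the image of $\nu_Q$ under $\Phi_Q(x,\cdot)$. The map $\nu_Q\mapsto D_Q$ is a generalized Radon transform with uniformly smooth phase $\tau\cdot(\Phi_Q-t')$.

Its canonical relation projects to $T^*\R^d$ by $(x,y',\tau)\mapsto(y',\xi)$, where $\xi=-\tau D_y\Phi$. The $\tau$-derivatives of $\xi$ span $\tilde v^\perp$, and $\partial_{x_i}\xi\cdot\tilde v=-\xi\cdot\partial_{x_i}\tilde v$ is nonzero for some $i$ by (H3b). So the projection is a submersion, and the transform gains half a derivative on $L^2$ (\cite{Hor}; see \cite[Thm.~3.1]{GIT}). For $\sigma_1<2s<1-\sigma_2$, the two Frostman bounds give
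\[
\iint D_Q^2\,dt'\,\mu(x)\,dx\lesssim\|D_Q\|_{H^s}^2\lesssim\|\nu_Q\|_{H^{s-1/2}}^2\lesssim r^{-\sigma_2-d}\nu(Q).
\]
By Cauchy--Schwarz, the sum of $\nu(q\times J)^2/(|q||J|)$ over the cells in $Q$ is $\lesssim r^d\int D_Q^2\,dt'$. Thus the density of $\nu$ on the cell of $y$ has $\mu\times\nu$-mean $O(r^{-\sigma_2})$. Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{The pruned incidence count}
For each $t$, apply Prop.~\ref{prune} to $\mu$ at every scale $R=2^{j/\eta}\ge R_0$, obtaining sets $\B_J^R$. For every dyadic $J\subset[0,1)$, let $\mu_J$ be the restriction of $\mu$ to the complement of all $\B_I^R$ with $I\supseteq J$. If $\hat J$ is the dyadic parent of $J$, summing (i) over $R$ gives
\begin{equation}\label{var}
\E_{|J|=r}\|\mu_{\hat J}-\mu_J\|_1\le r^{1-\sigma_1}
\end{equation}
for large $R_0$. So (ii) applies to this one family at every scale $R\ge R_0$. Define $\nu_J$ in the same way.

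On $Z_t$, let $G_0(x,\theta)$ be the decreasing limit of $\mu_J(x)$ as $J$ shrinks to $\theta$. Define $H_0(y,\tilde\theta)$ from $\nu_J$ likewise, and put
\[
I_t=\int_{Z_t}G_0H_0\,d\lambda_t\le\int_{Z_t}\mu\nu\,d\lambda_t.
\]
We claim that, for large $R_0$,
\begin{equation}\label{mass}
\int I_t\,dt\ge\tfrac12.
\end{equation}
The left side is the $\mu\times\nu$-measure of the pairs that are never removed. By Lemma~\ref{light} and its counterpart, there is $r_0>0$ such that pairs of total mass at least $3/4$ lie in no heavy $r$-cell of either kind with $r\le r_0$.

Consider only these pairs. As $t$ runs over a dyadic cube of side $|J|^e$, the set $\B_J^R$ takes at most $K^C$ values. So the sets $\B_J^R$ with $|J|=r$ remove mass
\[
\lesssim K^CR^{-\ep/d}r^{1-\sigma_1}r^{-\sigma_2-3\ep}\le R^{-\ep/2d}.
\]
Summing over the generations, the scales $R\ge R_0$ and both measures proves \eqref{mass}.

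Next we compare $I_t$ with a count at a finite scale. Fix $\phi\in C_c^\infty(\R)$ with small support, integral $1$, and vanishing moments of orders $1,\dots,N$. For a vector field $V$ on $Z_t$, let $\cS[V]f=\int\phi(s)f\circ e^{sV}ds$, and put
\[
\cS_\rho=\cS[\rho V_0]\,\cS[\rho^2V_1]\cdots\cS[\rho^dV_{d-1}]\,\cS[\rho A].
\]
Let $\phi_J$ be $1_J$ mollified by $\phi$ at scale $|J|$. For $\rho=1/R$ and $r=\Lambda\rho$, define
\[
G_r=\sum_{|J|=r}\phi_J(\theta)\mu_J(x),\qquad H_r=\chi\sum_{|J|=r}\phi_J(\tilde\theta)\nu_J(y),\qquad I_t(\rho)=\langle\cS_\rho G_r,H_r\rangle.
\]
Here $\chi$ is a fixed cutoff to the two coordinate patches, equal to $1$ on the support of $\mu\times\nu$, and the pairing is with respect to $d\lambda_t$.

\begin{lemma}\label{stable}
For $R\ge R_0$ we have $|I_t(\rho)-I_t|\lesssim\rho^\ep$, uniformly in $t$.
\end{lemma}

\begin{proof}
The part of $\mu$ removed at length $r'$ is constant in $\theta$ on intervals of that length. By \eqref{var}, it has $L^1$ norm $\lesssim r'^{\,1-\sigma_1}$. Mollifying it at scale $r\le r'$ changes it by $\lesssim r\,r'^{-\sigma_1}$. Summing over $r'$, and arguing likewise for $\nu$,
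\begin{equation}\label{l1}
\|G_r-G_0\|_1\lesssim r^{1-\sigma_1},\qquad\|H_r-\chi H_0\|_1\lesssim r^{1-\sigma_2}.
\end{equation}
Since $\mu$ and $\nu$ are bounded, $I_t(\rho)\to I_t$. It is thus enough to show, for consecutive scales $\rho$ and $\rho'=2^{-1/\eta}\rho$, that
\begin{equation}\label{inc}
|I_t(\rho')-I_t(\rho)|\lesssim K^CR^{2\ep}r^{1-\sigma_1-\sigma_2}.
\end{equation}

The frame $(\rho A,\rho V_0,\dots,\rho^dV_{d-1})$ has uniformly smooth structure functions. By (H1) and (H2), it is uniformly equivalent to its counterpart with $x$ and $y$ exchanged. So in either variable the kernel of $\cS_\rho$ is a normalized bump on a unit ball for this frame. Prop.~\ref{prune}(ii), with $u=u_J$, gives
\[
\|\cS_{\rho'}G_r\|_\infty\lesssim K^CR^{2\ep}r^{-\sigma_1},\qquad\|\cS_{\rho'}^*H_{r'}\|_\infty\lesssim K^CR^{2\ep}r^{-\sigma_2},
\]
where $r'$ now denotes the length attached to $\rho'$. By \eqref{l1}, we may therefore replace $G_{r'},H_{r'}$ by $G_r,H_r$ in $I_t(\rho')$. It remains to estimate $\langle\mathcal KG_r,H_r\rangle$, where $\mathcal K=\cS_{\rho'}-\cS_\rho$.

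Let $u'=\Lambda^{3/2}/r$ and $u''=\Lambda^{d+1}/r$. Decompose
\[
\mu_J=S_{J,u'}\mu_J+\sum_ib_i(D_J/u_i)\mu_J+\mu_J^{\rm rem}.
\]
The sum has $O(\log K)$ terms as in Prop.~\ref{prune}(ii), with $u'\le u_i\le u''$. On the microsupport of the remainder, either $|p^J|\gtrsim u''$, or $|p^J|\gtrsim u'$ and $|p_0^J|\gg\max_{j\ge1}|p_j^J|$. Write $G_r=G^{\rm low}+G^\sharp+G^{\rm rem}$ accordingly.

For $\theta$ in the support of $\phi_J$, a derivative of the kernel of $\mathcal K$ along any $V_j^J$ costs $O(\Lambda^d/r)$, and one along $v(\cdot,t,\theta)$ costs $O(\Lambda/r)$. In the second region just described, $|\langle\xi,v\rangle|\gtrsim u'$. Integration by parts in the two regions shows that $\mathcal KG^{\rm rem}$ is negligible.

Each derivative of $G^{\rm low}$ along $\rho A$, or along $\rho^{j+1}V_j$ with $j\ge1$, gains $\Lambda^{-1/2}$. By the moment conditions, $\cS_\rho G^{\rm low}=\cS[\rho B]G^{\rm low}$ up to a negligible error. Each derivative of $H_r$ along $\rho B$ gains $\Lambda^{-1}$, because $B$ annihilates functions of $y$. So $\langle\cS_\rho G^{\rm low},H_r\rangle=\langle G^{\rm low},H_r\rangle$ up to a negligible error. The same holds for $\rho'$, and hence $\langle\mathcal KG^{\rm low},H_r\rangle$ is negligible.

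Now decompose $H_r$ in the same way, and apply these arguments to $\mathcal K^*$ with $A$ and $B$ exchanged. What is left is
\[
|\langle\mathcal KG^\sharp,H^\sharp\rangle|\lesssim\|G^\sharp\|_2\|H^\sharp\|_2\lesssim K^CR^{2\ep}\,r^{(1-2\sigma_1)/2}\,r^{(1-2\sigma_2)/2},
\]
by Prop.~\ref{prune}(ii). This proves \eqref{inc}.
\end{proof}

\subsection{Conclusion}
By \eqref{mass}, there is a point $t$ with $I_t\ge c_0$, where $c_0>0$ is independent of the mollification. Fix $\rho_0$ so that the error in Lemma~\ref{stable} is at most $c_0/8$.

By Prop.~\ref{prune}(i), there is $R_1$ such that ignoring the sets $\B_J^R$ with $R>R_1$ changes $I_{t'}(\rho_0)$ by at most $c_0/8$, for every $t'$. The sets with $R\le R_1$ do not change as $t'$ runs over the dyadic cube of side $c$ containing $t$, if $c$ is small in terms of $R_1$. The kernel of $\cS_{\rho_0}$ is smooth in $t'$. So, for $c$ also small in terms of $\rho_0$, the count formed with these sets varies by at most $c_0/8$ on the cube.

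Hence $I_{t'}\ge3c_0/8$ throughout the cube, which proves \eqref{goal}. \qed

\section{Details of the examples and corollaries}\label{details}

\subsection{Sharpness in Thm.~\ref{main}}\label{sharp}
Work in a product of small balls where \eqref{rank} holds. Take a compact $F$ with $\hd F=d-1$ and $\mathcal H^{d-1}(F)=0$. For fixed $t$, the points $x$ with $(x,y)\in Z_t$ for some $y$ in a given ball of radius $\delta$ form a set of measure $O(\delta^{d-1})$. So $\{x:t\in\Phi(x,F)\}$ is null. Choose a compact $E$ of positive measure that avoids these sets for a countable dense set of $t$. Then $\Delta_\Phi(E,F)$ has empty interior.

\subsection{The bound $\alpha_\Phi\le1/d$}
A unit ball for the frame in the proof of Lemma~\ref{stable} projects to sets of comparable measure in $X$ and $Y$. If $f$ is the indicator of the second, then $\mathcal R_tf\gtrsim\rho$ on a fixed proportion of the first, which lies within $O(\rho^d)$ of a fixed hypersurface. For $\alpha<1/2$, the $L^2$ norm of a function on such a neighbourhood is $\lesssim\rho^{d\alpha}$ times its $H^\alpha$ norm. So smoothing of order $\alpha$ forces $\rho\lesssim\rho^{d\alpha}$.

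\subsection{Folds and Heisenberg circles (Cors.~\ref{fold} and \ref{heis})}
In the coordinates of Sec.~\ref{local}, the canonical relation is $\{(x,\theta,\xi):\langle\xi,v\rangle=0,\ \xi\ne0\}$, and its left projection forgets $\theta$. This projection is singular where $\langle\xi,\partial_\theta v\rangle=0$, and has a fold there exactly when $\langle\xi,\partial_\theta^2v\rangle\ne0$. For $d=3$, the fold condition on both sides is therefore (H1). Conditions (H2) and (H3a) then hold by counting dimensions.

For Heisenberg circles, put $z=x'-y'\ne0$. Then $v=(-z_2,z_1,\frac12(z\cdot x'-|z|^2))$. The flow of $A$ fixes $x$ and rotates $z$. Along it, $v$ is a fixed invertible linear image of $(z,|z|^2)$, so (H1) holds. The other side is symmetric.

\subsection{Curves and quadratic forms (Cors.~\ref{curve} and \ref{quad})}
Suppose that $\Phi$ depends only on $z=x-y$. In the coordinates $(x,z)$ we may take $A=v(z)\cdot\partial_z$ and $B=A+v(z)\cdot\partial_x$. Every bracket of length $j\ge2$ is then a multiple of $(A^{j-1}v)\cdot\partial_x$. So (H1) implies (H2), and the conditions on the two sides coincide.

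In Cor.~\ref{curve}, $v=\gamma'(z_1)$, which gives (H1) and (H3a). In Cor.~\ref{quad}, $v=(z_j^{-1})_j$, which gives (H3b), and $A^mv$ is a nonzero multiple of $(z_j^{-2m-1})_j$. By Vandermonde's formula, (H1) holds wherever the $z_j^2$ are distinct and nonzero.

For the last claim in Cor.~\ref{curve}, we use lattice sets as in \cite{Fal}. Let $q_j$ be rapidly increasing integers. For $i=1,2$, let $E_i$ consist of the points of $[0,1]$ within $q_j^{-2-\delta}$ of $q_j^{-i}\mathbb Z$ for every $j$. Then $\hd E_i=i/(2+\delta)$, so $E=E_1\times E_2\times[0,1]^{d-2}$ has dimension at least $d-2+3/(2+\delta)$. On $E\times E$, the component $x_2-y_2-(x_1-y_1)^2$ lies within $O(q_j^{-2-\delta})$ of $q_j^{-2}\mathbb Z$ for every $j$. Hence $\Delta_\Phi(E,E)$ is null.

\section{Final comment}

One might hope to delete $2\beta_\Phi$ from \eqref{old} whenever $k=d-1$ and $\alpha_\Phi>0$. This is false already for $d=3$. Let
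\[
\Phi(x,y)=(x_2-y_2-x_1y_1,\ x_3-y_3-x_1y_1^2).
\]
Here $v=(1,y_1,y_1^2)$ satisfies (H1), but $\tilde v$ does not. The canonical relation is a one-sided fold, so \eqref{old} holds with $\beta_\Phi=1/4$ \cite{GS} and gives the threshold $11/2$. We show that this is sharp, using the gap between Euclidean and Heisenberg dimension (cf.~\cite{BT}).

Let $\rho_j\to0$ rapidly. Let $F$ consist of those $y\in[0,1]^3$ such that, for every $j$, some $a\in\rho_j\mathbb Z$ satisfies
\[
|y_1-a|\le\rho_j,\qquad\operatorname{dist}(y_3-2ay_2,\ \rho_j^{1-\delta}\mathbb Z)\le\rho_j^2.
\]
Each vertical fibre of $F$ has dimension at least $(1-\delta)/2$, so $\hd F\ge2+(1-\delta)/2$ by \cite[Thm.~7.7]{Mat}.

Fix $t$ and $x_1$. If $\Phi(x,y)=t$, then $x_3-2ax_2$ equals $y_3-2ay_2+x_1(y_1-a)^2$ plus a constant depending only on $a,x_1,t$. In a bounded region, the possible $(x_2,x_3)$ therefore lie in $O(\rho_j^{\delta-2})$ strips of width $O(\rho_j^2)$. Thus $\{x:t\in\Phi(x,F)\}$ is null. As in Sec.~\ref{sharp}, there is a compact $E$ of positive measure for which $\Delta_\Phi(E,F)$ has empty interior.

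So (H1) is needed on both sides. We do not know whether (H2) and (H3) are needed when $d\ge4$. Nor does our argument cover folds with fibres of dimension greater than one, such as the spheres in step-two groups treated in \cite{GIT}.

\end{document}
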